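\documentclass{article}
\usepackage{amsmath,amssymb,mathtools,amsthm,geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ee}{\varepsilon}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Optimal a priori bounds for anisotropic quasilinear equations\\ via Steiner symmetrization and confocal solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine optimal a priori bounds, of the kind found by Talenti in the isotropic case, for the equation $-\Delta_{p,x}u-\Delta_yu=f$ with Dirichlet conditions on arbitrary bounded open sets. For $p>2$ we find the exact supremum of $\|u\|_\infty$ over all domains and all data with a prescribed rearrangement. It is the value of a one-dimensional variational problem. For data of prescribed mass, we prove that the fundamental solution is more concentrated than every other solution if and only if $p\le2$. In that range this gives the best constant in the Marcinkiewicz estimate. The extremal functions come from a nonlinear version of the potential theory of confocal ellipsoids, which needs no linear direction. In particular, we obtain an explicit formula for the fundamental solution of $\sum_i\partial_i(|\partial_iu|^{p_i-2}\partial_iu)$ with different exponents $p_i$.
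\end{abstract}

\section*{Introduction}

This paper is concerned with the largest size that a solution of
\begin{equation}\label{eq:model}
\begin{cases}
-\Delta_{p,x}u-\Delta_yu=f&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega
\end{cases}
\end{equation}
can have, when only the size of $f$ is known. Here $\Omega$ is a bounded open subset of $\RR^N=\RR^n\times\RR^m$, with $n,m\ge1$, and $\Delta_{p,x}u=\diver_x(|\nabla_xu|^{p-2}\nabla_xu)$. The operator is a particular case of
\[
\Delta_{\vec p}\,u=\sum_{i=1}^k\diver_{x_i}\big(|\nabla_{x_i}u|^{p_i-2}\nabla_{x_i}u\big),\qquad x_i\in\RR^{n_i},\quad 1<p_i<\infty,\quad \sum_in_i=N,
\]
which describes a medium obeying different power laws in different directions.

For isotropic operators the question was answered by Weinberger \cite{W} and Talenti \cite{T1,T2}. The worst case is radial. It solves an ordinary differential equation, from which the best constants can be read off. Convex symmetrization \cite{AFLT} extends this answer to anisotropic operators having a single degree of homogeneity.

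Two methods are available when the exponents are different. The first is due to Cianchi \cite{C} (see also \cite{AdBF}) and uses Klimov's symmetrization of the integrand. It gives computable bounds, by comparison with a radial solution of a different, isotropic, equation. The second is Steiner symmetrization. It was developed for linear equations in \cite{ADTL} (see also \cite{BCFM}), and was extended by Brock, D\'iaz, Ferone, G\'omez-Castro and Mercaldo \cite{BDFGM} to \eqref{eq:model} with $\Omega=\Omega_1\times(0,1)$. This method keeps the operator. However, the symmetrized problem is still a nonlinear partial differential equation, and the dependence of the data on $y$ remains arbitrary. As far as we know, neither method has identified the worst case in the supremum estimate for general data, or in the estimates for measure data that go back to \cite{BGM}. Even the fundamental solution of $\Delta_{\vec p}$ seems to have been known only through the existence theorem and the pointwise upper bounds of C\^irstea and V\'etois \cite{CV}.

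Our starting point is that $\Delta_{\vec p}$ has many exact solutions. They are superpositions of truncated paraboloids supported in generalized ellipsoids, whose axes grow according to a nonlinear confocal law. The model is Dirichlet's formula for the Newtonian potential of an ellipsoid \cite{K}. The level sets of these solutions are in general \emph{not} the ellipsoids. We combine them with Steiner symmetrization in $x$ to obtain optimal bounds for \eqref{eq:model}. The cases $p>2$ and $p\le2$ need different arguments, which use respectively the convexity and the concavity of $\lambda\mapsto\lambda^{p-1}$.

We fix some notation. Functions defined in $\Omega$ are extended by zero. We write $u^*(s)$ for the decreasing rearrangement of $|u|$ in all the variables, and $u^*(s,y)$ for that of $|u(\cdot,y)|$. The Steiner symmetrization is $u^\#(x,y)=u^*(\omega_n|x|^n,y)$, where $\omega_n$ is the volume of the unit ball of $\RR^n$. The isoperimetric function of $\RR^n$ is
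\[
\kappa(s)=n\omega_n^{1/n}s^{1-1/n}\quad(s>0),\qquad \kappa(0)=0 .
\]
With $p_i'=p_i/(p_i-1)$, we set
\[
\Sigma=\sum_i\frac{n_i}{p_i},\qquad \gamma=\sum_i\frac{n_i}{p_i'}=N-\Sigma,\qquad \bar p=\frac N\Sigma,\qquad \omega=\Big|\Big\{\sum_i|x_i|^{p_i'}<1\Big\}\Big| .
\]
Throughout the paper we assume that $\bar p<N$, that is, $\Sigma>1$, and we put
\[
r=\frac{\gamma}{\Sigma-1}=\frac{N(\bar p-1)}{N-\bar p}.
\]
For \eqref{eq:model} these symbols refer to $(n_1,p_1)=(n,p)$ and $(n_2,p_2)=(m,2)$. In this case we also write $A=n/p'$ and $B=m/2$, so that $\gamma=A+B$.

\section{Main results and structure of the paper}

Our first result holds in the whole range of exponents with $\bar p<N$ considered in \cite{CV}.

\begin{theorem}\label{thm:fund}
Assume $\max_ip_i<r+1$ and let $b_i=\frac{r+1}{p_i}-1>0$. Given $M>0$, define $C>0$ by
\begin{equation}\label{eq:MC}
M=r\omega\prod_i\Big(\frac{Cp_i}{r}\,b_i^{1-p_i'}\Big)^{n_i/p_i'} .
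\end{equation}
Then
\begin{equation}\label{eq:Phi}
\Phi_M(x)=\max_{\tau>0}\Big\{C\tau-\sum_i\frac1{p_i'}(b_i\tau^r)^{p_i'-1}|x_i|^{p_i'}\Big\}
\end{equation}
is positive and of class $C^1$ in $\RR^N\setminus\{0\}$. Its flux $(|\nabla_{x_i}\Phi_M|^{p_i-2}\nabla_{x_i}\Phi_M)_i$ is locally integrable, and
\[
-\Delta_{\vec p}\,\Phi_M=M\delta_0\quad\text{in }\mathcal D'(\RR^N).
\]
Moreover $\Phi_M^*(s)=\Lambda M^{1/(\bar p-1)}s^{-1/r}$, where $\Lambda$ depends only on the $n_i$ and the $p_i$.
\end{theorem}

The bounds will be proved for the wider class of problems
\begin{equation}\tag{P}\label{eq:P}
\begin{cases}
-\diver_x\mathbf a(x,y,u,\nabla u)-\Delta_yu=f&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\mathbf a$ is a Carath\'eodory field such that
\begin{equation}\tag{H}\label{eq:H}
\mathbf a(x,y,u,\nabla u)\cdot\nabla_xu\ge|\nabla_xu|^p,\qquad |\mathbf a(x,y,u,\nabla u)|\le c\,(1+|\nabla_xu|^{p-1}).
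\end{equation}
Let $X_0(\Omega)$ be the closure of $C_c^\infty(\Omega)$ for the norm $\|\nabla_xu\|_p+\|\nabla_yu\|_2$. We take $0\ne f\in L^\infty(\Omega)$, and a \emph{solution} is a weak solution $u\in X_0(\Omega)\cap L^\infty(\Omega)$. Boundedness is no restriction, by Stampacchia's truncation method.

Let $\mathcal G$ be the class of bounded nonincreasing functions $g\ge0$ on $(0,\infty)$ which have bounded support and are not identically zero. For $g\in\mathcal G$ set $\bar g(V)=\frac1V\int_0^Vg$ and $\bar g(0)=g(0^+)$. For $p>2$ define
\begin{equation}\label{eq:B}
\cB(g)=\frac1\gamma\,\inf_\alpha\int_0^\infty\Big[\,\bar g\big(\omega\,\alpha(t)^A(4t)^B\big)+n(p-2)\Big(\frac{\alpha'(t)}{pp'}\Big)^{\frac{p-1}{p-2}}\Big]dt ,
\end{equation}
where $\alpha$ ranges over the nondecreasing, locally absolutely continuous functions on $[0,\infty)$ with $\alpha(0)=0$.

\begin{theorem}\label{thm:sup}
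Let $p>2$ and assume \eqref{eq:H}. Every solution of \eqref{eq:P} satisfies
\begin{equation}\label{eq:sup}
\|u\|_{L^\infty(\Omega)}\le\cB(f^*)<\infty.
\end{equation}
The bound is optimal for every $g\in\mathcal G$: the supremum of $\|u\|_\infty$ over all the problems \eqref{eq:model} with $f^*=g$ is exactly $\cB(g)$.
\end{theorem}

Formally, as $p\downarrow2$ the second term of \eqref{eq:B} becomes the constraint $\alpha'\le4$. Then $\cB(g)$ becomes $\frac1N\int_0^\infty\varrho\,\bar g(\omega_N\varrho^N)\,d\varrho$, which is the classical bound for the Laplacian. Rescaling $t$ and $\alpha$ in \eqref{eq:B} also gives
\[
\|u\|_\infty\le\cB(\mathbf 1_{(0,1)})\,\|f\|_1^{1/\gamma}\,\|f\|_\infty^{1/r},
\]
and this constant is the best possible.

For data of given mass, the isotropic theory suggests that a Dirac mass is the worst case. This turns out to depend on $p$.

\begin{theorem}\label{thm:dirac}
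Assume \eqref{eq:H} and $\max\{p,2\}<r+1$. For $p\le2$ the last condition means $p>\frac{2n}{n+1}$.
\begin{enumerate}
\item[(i)] If $p\le2$, every solution of \eqref{eq:P} satisfies, with $M=\|f\|_1$,
\begin{equation}\label{eq:conc}
\int_0^su^*\le\int_0^s\Phi_M^*=\frac{r\Lambda}{r-1}\,M^{\frac1{\bar p-1}}s^{1-\frac1r}\qquad\text{for all }s>0.
\end{equation}
The constant is optimal for \eqref{eq:model}.
\item[(ii)] If $p>2$, then \eqref{eq:conc} fails for some problem \eqref{eq:model} with $f\ge0$.
\end{enumerate}
\end{theorem}

The constant $\Lambda$ is computed in \eqref{eq:Lambda}. By Fatou's lemma, (i) extends to measure data, for solutions obtained as a.e.\ limits of solutions with bounded data of no larger mass.

Section~\ref{sec:exact} contains the exact solutions and a system of coordinates in which the linearized operator separates. In Section~\ref{sec:sup} we prove Theorem~\ref{thm:sup}, by estimating the averages of $u^\#$ over confocal shells. In Section~\ref{sec:singular} we prove Theorem~\ref{thm:dirac}(i), by showing that mixtures of translates of $\Phi_M$ give supersolutions of the equation for the mass function studied in \cite{BDFGM}. In Section~\ref{sec:fail} we prove (ii) by exhibiting a slowly decaying mode of the linearized operator. Section~\ref{sec:open} lists the questions that we have not been able to settle.

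\section{Exact solutions}\label{sec:exact}

\subsection{Proof of Theorem \ref{thm:fund}}

The definitions give
\[
\sum_in_ib_i=r,\qquad r(p_i'-1)=1+b_ip_i'>1 .
\]
Hence, for $x\ne0$, the expression in \eqref{eq:Phi} is strictly concave in $\tau$. It has a positive maximum at the unique $\tau=\tau(x)$ such that
\begin{equation}\label{eq:tau}
\sum_i\frac r{p_i}\,b_i^{p_i'-1}\tau^{b_ip_i'}|x_i|^{p_i'}=C .
\end{equation}
By the implicit function theorem, $\tau$ and $\Phi_M$ are smooth functions of the variables $|x_i|^{p_i'}$ away from the origin. Both are homogeneous of degree $-1$ under the dilations $x_i\mapsto\lambda^{b_i}x_i$, whose Jacobian is $\lambda^r$.

Since the derivative with respect to $\tau$ vanishes at the maximum,
\begin{equation}\label{eq:gradPhi}
\nabla_{x_i}\Phi_M=-(b_i\tau^r)^{p_i'-1}|x_i|^{p_i'-2}x_i .
\end{equation}
So the flux is $-\tau^r\mathbf b$, where $\mathbf b(x)=(b_1x_1,\dots,b_kx_k)$. Its $i$-th component has degree $b_i-r>-r$, and is therefore locally integrable. Homogeneity gives $\mathbf b\cdot\nabla\tau=-\tau$. Together with $\diver\mathbf b=r$, this yields $\diver(\tau^r\mathbf b)=0$ away from the origin.

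The sets $\{\tau>\tau_0\}$ shrink to the origin as $\tau_0\to\infty$, and $\mathbf b$ points outwards on their boundaries. The flux of $\tau^r\mathbf b$ through such a boundary is $r\tau_0^r|\{\tau>\tau_0\}|$, which equals $M$ by \eqref{eq:tau} and \eqref{eq:MC}. Thus $-\Delta_{\vec p}\Phi_M=M\delta_0$.

Finally, the substitution $x_i\mapsto C^{1/p_i'}x_i$ and homogeneity show that $|\{\Phi_M>\theta\}|$ is a constant multiple of $C^{\gamma+r}\theta^{-r}$. Since $M$ is a multiple of $C^\gamma$ and $\frac1r+\frac1\gamma=\frac1{\bar p-1}$, the formula for $\Phi_M^*$ follows. \qed

\begin{remark}\label{rem:trunc}
Let $\Phi_M^{\tau_0}$ be defined by \eqref{eq:Phi} with the maximum restricted to $\tau\le\tau_0$. It is of class $C^1$, it equals $\Phi_M$ on $\{\tau\le\tau_0\}$, and it increases to $\Phi_M$ as $\tau_0\to\infty$. Its flux is $-\min\{\tau,\tau_0\}^r\mathbf b$. Hence
\[
-\Delta_{\vec p}\,\Phi_M^{\tau_0}=r\tau_0^r\,\mathbf 1_{\{\tau>\tau_0\}},
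\]
and the right-hand side has mass $M$. As in Newton's theorem, a homogeneous body has the same exterior potential as a point mass.
\end{remark}

\subsection{Confocal solutions}

Given $g\in\mathcal G$, put $h=\bar g-g\ge0$. Then $\bar g'(V)=-h(V)/V$ outside a countable set, and $h(V)>0$ for large $V$. Let $\alpha_1,\dots,\alpha_k\in C([0,\infty))\cap C^1((0,\infty))$ be increasing functions with $\alpha_i(0)=0$, and set
\[
K_t=\Big\{\sum_i\frac{|x_i|^{p_i'}}{\alpha_i(t)}<1\Big\},\qquad V(t)=|K_t|=\omega\prod_i\alpha_i(t)^{n_i/p_i'},\qquad T(x)=\inf\{t:x\in K_t\}.
\]
We allow $T=\infty$, and we abbreviate $h(V(t))$ to $h$.

\begin{proposition}\label{prop:confocal}
Assume that $V(t)\to\infty$, that $\int_0^\infty h\,dt<\infty$, and that the confocal law
\begin{equation}\label{eq:law}
\alpha_i'=p_ip_i'\,e_i^{p_i-2},\qquad\text{where}\quad e_i(t)=p_i'\int_t^\infty\frac{h}{\alpha_i},
\end{equation}
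holds for every $i$. Then
\begin{equation}\label{eq:v}
v(x)=\int_0^\infty h\,\Big(1-\sum_i\frac{|x_i|^{p_i'}}{\alpha_i(t)}\Big)_+dt
\end{equation}
is a locally Lipschitz weak solution of $-\Delta_{\vec p}\,v=g(V(T(x)))$ in $\RR^N$. The right-hand side has rearrangement $g$. The function $v$ is positive in $\bigcup_tK_t$ and tends to zero at infinity. Furthermore,
\begin{equation}\label{eq:max}
\max v=\int_0^\infty h\,dt=\frac1\gamma\int_0^\infty\Big[\bar g(V)+\sum_in_i(p_i-2)e_i^{p_i-1}\Big]dt .
\end{equation}
\end{proposition}

\begin{proof}
Let $c_i=e_i^{p_i-1}$. By \eqref{eq:law}, $c_i'=-h\alpha_i'/(p_i'\alpha_i)$. Hence $\sum_in_ic_i'=-hV'/V=(\bar g(V))'$, and integration from infinity gives
\begin{equation}\label{eq:sumc}
\sum_in_ic_i=\bar g(V).
\end{equation}
In particular the $e_i$ are bounded. Differentiating \eqref{eq:v} we get $\nabla_{x_i}v=-e_i(T)|x_i|^{p_i'-2}x_i$. The flux $\sigma$ of $v$ therefore has components
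\[
\sigma_i=-c_i(T)\,x_i=-\int_0^\infty h\,\mathbf 1_{K_t}(x)\,\frac{\alpha_i'}{p_i'\alpha_i}\,x_i\,dt .
\]
Let $\phi\in C_c^1(\RR^N)$ and $I(t)=\int_{K_t}\phi$. Rescaling $K_t$ to a fixed set shows that
\[
V\Big(\frac IV\Big)'=\int_{K_t}\sum_i\frac{\alpha_i'}{p_i'\alpha_i}\,x_i\cdot\nabla_{x_i}\phi .
\]
Consequently
\[
\int\sigma\cdot\nabla\phi=-\int_0^\infty hV\Big(\frac IV\Big)'dt=-\int_0^\infty\big[hI'+I\,(\bar g(V))'\big]dt=\int_0^\infty g(V)I'\,dt=\int g(V(T))\,\phi .
\]
There are no boundary terms, because $I(0)=0$, $I$ is bounded and $\bar g(V)\to0$. This proves the equation. The next assertions follow from $|\{T<t\}|=V(t)$ and $0\le v\le\int_T^\infty h$.

Clearly $\max v=v(0)=\int h$. By Fubini's theorem $\int e_i\alpha_i'=p_i'\int h$, that is, $\int c_i=\frac1{p_i}\int h$. By \eqref{eq:sumc}, the last integral in \eqref{eq:max} is then $\sum_in_i(p_i-1)\int c_i=\gamma\int h$.
\end{proof}

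\subsection{Confocal coordinates}\label{sec:coord}

We return to the variables $(x,y)$, for which $\alpha_2(t)=4t$. Let $\alpha=\alpha_1\in C^{1,1}_{\rm loc}((0,\infty))$ satisfy $\alpha(0^+)=0$ and $\alpha'=pp'e^{p-2}$, with $e$ positive and locally Lipschitz. A point of $\partial K_t$ can be written as
\[
(x,y)=\big(\alpha(t)^{1/p'}\hat x,\;2\sqrt t\,\hat y\big),\qquad (\hat x,\hat y)\in S=\{|\hat x|^{p'}+|\hat y|^2=1\}.
\]
Put
\[
\xi=|\hat x|^{p'},\qquad X=|x|^{p'}=\alpha\xi,\qquad Y=|y|^2=4t(1-\xi),
\]
and
\[
k_1=\alpha'/\alpha,\qquad k_2=1/t,\qquad D=k_1\xi+k_2(1-\xi).
\]
Let $\pi$ be the probability measure on $S$ which is invariant under rotations of $\hat x$ and of $\hat y$, and under which $\xi$ has density proportional to $\xi^{A-1}(1-\xi)^{B-1}$. The mean of $\xi$ is $A/\gamma$. In polar coordinates, the radial part of Lebesgue measure is a multiple of $X^{A-1}Y^{B-1}dX\,dY$, and $dX\,dY=4t\alpha D\,dt\,d\xi$. Therefore
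\begin{equation}\label{eq:vol}
dx\,dy=\gamma VD\,dt\,d\pi .
\end{equation}
Define
\[
\lambda=e(t)|x|^{p'-1},\qquad L\psi=-(p-1)\diver_x(\lambda^{p-2}\nabla_x\psi)-\Delta_y\psi .
\]
This is the linearization of our operator at a function whose $x$-gradient is $-\lambda x/|x|$.

\begin{lemma}\label{lem:sep}
For functions $\psi=\psi(t,\xi)$,
\begin{equation}\label{eq:sep}
L\psi=-\frac1D\Big[\frac{(V\psi_t)_t}{V}+k_1k_2\big(\xi(1-\xi)\psi_{\xi\xi}+(A-\gamma\xi)\psi_\xi\big)\Big].
\end{equation}
\end{lemma}

\begin{proof}
The chain rule gives
\begin{equation}\label{eq:chain}
\alpha\psi_X=\frac{\psi_t+k_2(1-\xi)\psi_\xi}D,\qquad 4t\,\psi_Y=\frac{\psi_t-k_1\xi\psi_\xi}D .
\end{equation}
Since $\alpha'=pp'e^{p-2}$,
\[
(p-1)\lambda^{p-2}|\nabla_x\psi|^2+|\nabla_y\psi|^2=\alpha'X\psi_X^2+4Y\psi_Y^2=\frac{\psi_t^2+k_1k_2\,\xi(1-\xi)\psi_\xi^2}{D}.
\]
By \eqref{eq:vol}, the quadratic form of $L$ is $\gamma\iint[\psi_t^2+k_1k_2\xi(1-\xi)\psi_\xi^2]V\,dt\,d\pi$. Its first variation is \eqref{eq:sep}.
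\end{proof}

The fundamental solution fits into this setting. By \eqref{eq:tau}, the level sets of $\tau$ are the shells $\partial K_t$ with
\begin{equation}\label{eq:shells}
\alpha=\frac{Cp}r\,b_1^{1-p'}\tau^{-b_1p'},\qquad t=\frac{C}{2rb_2}\,\tau^{-2b_2},\qquad V=\frac Mr\,\tau^{-r}.
\end{equation}
Since $2b_2=r-1$, we find $\alpha'=pp'e^{p-2}$ with $e=(b_1\tau^r)^{p'-1}$. Thus $\lambda=|\nabla_x\Phi_M|$ by \eqref{eq:gradPhi}. Moreover
\begin{equation}\label{eq:Phixi}
\Phi_M=\frac{C\tau}r\big(r-1-(p-2)\xi\big).
\end{equation}
Integrating \eqref{eq:vol} over $\{\Phi_1>1\}$, with $C$ the constant corresponding to $M=1$, we obtain
\begin{equation}\label{eq:Lambda}
\Lambda^r=\frac{\gamma}{r^2}\Big(\frac Cr\Big)^r\int_S\big(p'b_1\xi+2b_2(1-\xi)\big)\big(r-1-(p-2)\xi\big)^r\,d\pi .
\end{equation}

\section{The supremum bound: proof of Theorem \ref{thm:sup}}\label{sec:sup}

\subsection{The one-dimensional problem and optimality}

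\begin{lemma}\label{lem:min}
Let $p>2$ and $g\in\mathcal G$. The infimum in \eqref{eq:B} is finite and attained. If $\alpha$ is a minimizer, then $\alpha_1=\alpha$ and $\alpha_2=4t$ satisfy the hypotheses of Proposition~\ref{prop:confocal}, and $\alpha\in C^{1,1}_{\rm loc}((0,\infty))$.
\end{lemma}

\begin{proof}
Since $\frac A{p-1}+B=\Sigma>1$, there is $0<\vartheta<\frac1{p-1}$ with $A\vartheta+B>1$. As $\bar g(V)\le c/V$, the function $\min\{t,t^\vartheta\}$ has finite energy. Along a minimizing sequence the derivatives are bounded in the reflexive space $L^{(p-1)/(p-2)}$. Weak lower semicontinuity and Fatou's lemma give a minimizer $\alpha$.

Finite energy excludes $\alpha\equiv0$, so $t_0=\sup\{t:\alpha(t)=0\}$ is finite. On $(t_0,\infty)$ the function $V=\omega\alpha^A(4t)^B$ increases strictly to infinity. Also $\int h\le\int\bar g(V)<\infty$.

Replace $\alpha'$ by $\alpha'+\ee\phi$, where $\phi$ is bounded and compactly supported in $(t_0,\infty)$. The difference quotients of the first term of the integrand are dominated by a multiple of $\bar g(V)$. So the first variation is
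\[
\frac n{(p')^2}\int\phi\,\Big[\Big(\frac{\alpha'}{pp'}\Big)^{\frac1{p-2}}-e\Big]dt,\qquad e(t)=p'\int_t^\infty\frac h\alpha>0 .
\]
Taking $\phi\ge0$ and $\ee>0$ gives $\alpha'\ge pp'e^{p-2}$ a.e.\ on $(t_0,\infty)$. Both signs of $\phi$ are then admissible, and equality follows.

If $t_0>0$, the function $\alpha(\cdot+t_0)$ has the same second term and a strictly smaller first term, because $\bar g$ is strictly decreasing for large $V$. Hence $t_0=0$. Finally, $e$ is locally Lipschitz, and \eqref{eq:law} is trivial for $i=2$.
\end{proof}

Let $v$ be the corresponding function \eqref{eq:v}. By \eqref{eq:max}, $\max v=\cB(g)$. For small $\delta>0$, the bounded open set $\{v>\delta\}$ contains the support of $f=g(V(T))$, and $v-\delta$ solves \eqref{eq:model} in this set. Letting $\delta\to0$, we see that the bound \eqref{eq:sup} cannot be improved. It remains to prove it.

\subsection{Regularized distribution functions}\label{sec:reg}

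This subsection is valid for all $p>1$. Fix $0\le\rho\in C_c^\infty((1,2))$ with integral one. Let $\rho_\ee=\ee^{-1}\rho(\cdot/\ee)$, and let $J_\ee$ be the primitive of $\rho_\ee$ that vanishes at $0$. For a solution $u$ and $\theta\ge0$, put $\mu(\theta,y)=|\{x:|u(x,y)|>\theta\}|$ and
\begin{align*}
\mu_\ee(\theta,y)&=\int J_\ee(|u|-\theta)\,dx=\int\rho_\ee(\theta'-\theta)\,\mu(\theta',y)\,d\theta',\\
Q_\ee(\theta,y)&=-\partial_\theta\mu_\ee=\int\rho_\ee(|u|-\theta)\,dx,\\
P_\ee(\theta,y)&=\int\rho_\ee(\theta'-\theta)\,\kappa(\mu(\theta',y))\,d\theta' .
\end{align*}
The coarea formula and the isoperimetric inequality in $\RR^n$ give the first of the following inequalities, for a.e.\ $y$. The concavity of $\kappa$ gives the second:
\begin{equation}\label{eq:iso}
P_\ee\le\int\rho_\ee(|u|-\theta)|\nabla_xu|\,dx,\qquad P_\ee\le\kappa(\mu_\ee).
\end{equation}
Since $\mu$ is right-continuous in $\theta$, we have $\mu_\ee\to\mu$ and $P_\ee\to\kappa(\mu)$ boundedly as $\ee\to0$. Finally, $\mu_\ee(\theta,\cdot)\in H^1(\RR^m)$ has compact support, and
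\[
\nabla_y\mu_\ee=\int\rho_\ee(|u|-\theta)\nabla_y|u|\,dx .
\]

\subsection{A linear inequality for the symmetrized solution}

Let $p>2$, let $\alpha$ be the minimizer for $g=f^*$, and use the notation of Section~\ref{sec:coord}. Given $0\le\zeta\in C_c^\infty((0,\infty))$, set
\[
\chi(t)=\int_t^\infty\frac\zeta V,\qquad \psi=\chi(T(x,y)).
\]
Then $\psi$ has compact support, is nonincreasing in $|x|$, and is of class $C^{1,1}$ in $(X,y)$. Also $L\psi$ is bounded. The next proof uses a test function which is ordered like $|u|$ on each slice, an idea that appears in \cite{BCFM}.

\begin{lemma}\label{lem:lin}
Every solution of \eqref{eq:P} satisfies
\begin{equation}\label{eq:lin}
\int_{\RR^N}u^\#L\psi\le\int_0^\infty f^*\psi^*+(p-2)\int_{\RR^N}\lambda^{p-1}|\nabla_x\psi| .
\end{equation}
\end{lemma}

\begin{proof}
Regard $\psi$ and $\lambda$ as functions of $(s,y)$, with $s=\omega_n|x|^n$. Then $|\nabla_x\psi|=\kappa|\psi_s|$. For $\delta>0$, let $\Psi(s,y)=\psi(s+\delta,y)$ and $l(s,y)=\lambda(s+\delta,y)$. The function $\Psi$ is $C^{1,1}$ up to $s=0$, and $l$ will only be used on the support of $\Psi_s$. Unless otherwise indicated, $\Psi$, its derivatives and $l$ are evaluated at $(\mu_\ee(\theta,y),y)$. We test \eqref{eq:P} with
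\[
\varphi=\sgn(u)\int_0^\infty\Psi\,\rho_\ee(|u|-\theta)\,d\theta\ \in X_0(\Omega)\cap L^\infty(\Omega).
\]

\paragraph{Step 1. The datum.} Let $k\ge0$ be convex on $[0,\infty)$, with $k(0)=0$. Jensen's inequality and the substitution $s=\mu_\ee(\theta,y)$ give
\[
\int k(|\varphi|)\,dx\le\int_0^\infty k(\Psi)\,Q_\ee\,d\theta\le\int k(\psi)\,dx .
\]
Integrating in $y$, we deduce that $\int_0^s\varphi^*\le\int_0^s\psi^*$ for all $s$. By the Hardy--Littlewood inequality, $\int f\varphi\le\int f^*\psi^*$.

\paragraph{Step 2. The weak formulation.} An integration by parts in $\theta$ shows that
\[
\nabla_x\varphi=H\nabla_xu,\qquad \nabla_y\varphi=H\nabla_yu+\sgn(u)\int_0^\infty(\Psi_s\nabla_y\mu_\ee+\nabla_y\Psi)\,\rho_\ee(|u|-\theta)\,d\theta,
\]
where
\[
H=\Psi(\mu_\ee(0,y),y)\,\rho_\ee(|u|)+\int_0^\infty|\Psi_s|\,Q_\ee\,\rho_\ee(|u|-\theta)\,d\theta .
\]
We drop the first term of $H$, which is nonnegative. By the Cauchy--Schwarz inequality,
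\[
|\nabla_y\mu_\ee|^2\le Q_\ee\int\rho_\ee(|u|-\theta)|\nabla_yu|^2dx .
\]
Using \eqref{eq:H}, we arrive at
\begin{equation}\label{eq:step2}
\iint\Big[|\Psi_s|\,Q_\ee\int\rho_\ee(|u|-\theta)|\nabla_xu|^pdx+\nabla_y\Psi\cdot\nabla_y\mu_\ee\Big]d\theta\,dy\le\int f^*\psi^* .
\end{equation}

\paragraph{Step 3. Linearization.} Where $Q_\ee>0$, we use H\"older's inequality, \eqref{eq:iso}, and the tangent line at $l$ of the convex function $\lambda\mapsto\lambda^{p-1}$. This gives
\[
Q_\ee\int\rho_\ee(|u|-\theta)|\nabla_xu|^pdx\ge P_\ee Q_\ee\Big(\frac{P_\ee}{Q_\ee}\Big)^{p-1}\ge(p-1)l^{p-2}P_\ee^2-(p-2)l^{p-1}\kappa(\mu_\ee)Q_\ee .
\]
Where $Q_\ee=0$ we have $P_\ee=0$, and the inequality between the two ends is trivial. Substituting $s=\mu_\ee$ and using $\kappa(s)\le\kappa(s+\delta)$,
\[
\iint|\Psi_s|\,l^{p-1}\kappa(\mu_\ee)\,Q_\ee\,d\theta\,dy\le\int_{\RR^N}\lambda^{p-1}|\nabla_x\psi| .
\]
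Also, $\nabla_y\Psi\cdot\nabla_y\mu_\ee+\int_0^{\mu_\ee}\Delta_y\Psi(s,y)\,ds$ is the divergence of the compactly supported field $\int_0^{\mu_\ee}\nabla_y\Psi(s,y)\,ds$. Hence \eqref{eq:step2} shows that
\[
\iint\Big[(p-1)l^{p-2}|\Psi_s|P_\ee^2-\int_0^{\mu_\ee}\Delta_y\Psi(s,y)\,ds\Big]d\theta\,dy
\]
is at most the right-hand side of \eqref{eq:lin}.

\paragraph{Step 4. Passage to the limit.} Let $\ee\to0$ and then $\delta\to0$. We use Fatou's lemma for the first term and bounded convergence for the second. By the divergence theorem in $x$, the bracket converges to
\[
\int_{\{\omega_n|x|^n<\mu(\theta,y)\}}L\psi\,dx=\int_{\{u^\#(\cdot,y)>\theta\}}L\psi\,dx .
\]
The integral of this quantity in $(\theta,y)$ is $\int u^\#L\psi$.
\end{proof}

\subsection{Proof of \eqref{eq:sup}}

For $y_0\in\RR^m$, consider the shell average
\[
w(t,y_0)=\int_Su^\#\big(\alpha(t)^{1/p'}\hat x,\;y_0+2\sqrt t\,\hat y\big)\,d\pi .
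\]
We apply Lemma~\ref{lem:lin} to $u(x,y_0+y)$. By \eqref{eq:vol}, \eqref{eq:sep} and \eqref{eq:chain}, the three integrals in \eqref{eq:lin} are respectively
\[
\gamma\int\zeta'w\,dt,\qquad\int\zeta\,\bar g(V)\,dt,\qquad n\int\zeta\,e^{p-1}dt .
\]
Since $\zeta\ge0$ is arbitrary,
\[
-\gamma\,\partial_tw\le\bar g(V)+n(p-2)e^{p-1}\qquad\text{in }\mathcal D'((0,\infty)).
\]
The function $u^\#$ is bounded with compact support, and $\pi(\{\hat y=0\})=0$. Hence $w\to0$ as $t\to\infty$. Integrating, we get $w(t,y_0)\le\cB(f^*)$ for a.e.\ $t$.

Fix $s>0$. If $\omega_n\alpha(t)^A\le s$, the monotonicity of $u^\#$ in $|x|$ gives
\[
w(t,y_0)\ge\int_Su^*(s,y_0+2\sqrt t\,\hat y)\,d\pi .
\]
As $t\to0$, the right-hand side tends to $u^*(s,y_0)$ in $L^1(dy_0)$. Therefore $u^*(s,\cdot)\le\cB(f^*)$ a.e., and letting $s\to0$ proves \eqref{eq:sup}. \qed

\section{The singular case: proof of Theorem \ref{thm:dirac}(i)}\label{sec:singular}

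\subsection{Comparison principle for the mass function}

In \cite{BDFGM}, on a product domain, the function $\int_0^su^*(\cdot,y)$ is estimated by discretizing the equation in $y$. Our supersolutions are smooth enough to allow a direct argument in any domain. Put $F(y)=\int|f(x,y)|\,dx$.

\begin{lemma}\label{lem:comp}
Let $z$ be smooth on $(0,\infty)\times\RR^m$, with $z>0$ and $z_s<0$. Set $\lambda=\kappa(s)|z_s|$. Assume that $Z(s,y)=\int_0^sz(s',y)\,ds'$ belongs to $H^1_{\rm loc}((0,\infty)\times\RR^m)$ and satisfies
\begin{equation}\label{eq:super}
-\Delta_yZ+\kappa\lambda^{p-1}\ge F
\end{equation}
in the sense of distributions. Then every solution of \eqref{eq:P} satisfies $\int_0^su^*(\cdot,y)\le Z(s,y)$ for all $s>0$ and a.e.\ $y$.
\end{lemma}

\begin{proof}
In this proof $\mu$, $\mu_\ee$, $P_\ee$ and $Q_\ee$ are evaluated at $\theta=z(s,y)$. Define
\[
E(s,y)=\int(|u|-z)_+dx+sz-Z\ \in H^1_{\rm loc}.
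\]
Since $\int_0^su^*(\cdot,y)\le\int(|u|-z)_+dx+sz$, it is enough to prove that $E\le0$. Notice that
\begin{equation}\label{eq:Es}
E_s=(\mu-s)|z_s|,\qquad E\le\|u\|_\infty\,\mu ,
\end{equation}
where the second relation uses $sz\le Z$.

\paragraph{Step 1. $E$ is a subsolution of a linear equation.} Let $0\le\phi\in C_c^\infty((0,\infty)\times\RR^m)$. For each $s$, test \eqref{eq:P} with $\sgn(u)\phi J_\ee(|u|-z)$. Let $j_\ee$ be the primitive of $J_\ee$ vanishing at $0$.

In the $y$-term, write $\nabla_y|u|=\nabla_y(|u|-z)+\nabla_yz$ and drop the nonnegative term $\phi\rho_\ee|\nabla_y(|u|-z)|^2$. After an integration by parts, this term is seen to be at least
\[
-\int\Big[\Delta_y\phi\int j_\ee(|u|-z)\,dx+\phi\,\mu_\ee\Delta_yz\Big]dy .
\]
In the $x$-term, use \eqref{eq:H}, \eqref{eq:iso} and the inequality $|\nabla_xu|^p\ge p\lambda^{p-1}|\nabla_xu|-(p-1)\lambda^p$. This term is then at least
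\[
\int\phi\,\big[p\lambda^{p-1}P_\ee-(p-1)\lambda^pQ_\ee\big]dy,\qquad\text{where }Q_\ee=\partial_s\mu_\ee/|z_s| .
\]
Now integrate in $s$, integrate the term containing $\partial_s\mu_\ee$ by parts, and let $\ee\to0$. We obtain
\[
\iint-(E+Z-sz)\Delta_y\phi-\phi\mu\Delta_yz+p\phi\lambda^{p-1}\kappa(\mu)+(p-1)\,\partial_s\Big(\frac{\phi\lambda^p}{|z_s|}\Big)\mu\le\iint\phi F .
\]
Insert $\mu=s+E_s/|z_s|$ in the last term on the left. Using $\lambda^p/|z_s|=\kappa(s)\lambda^{p-1}$ and \eqref{eq:super}, we find
\[
\iint\nabla_yE\cdot\nabla_y\phi+(p-1)\,\partial_s\Big(\frac{\phi\lambda^p}{|z_s|}\Big)\frac{E_s}{|z_s|}+\phi\Big[p\lambda^{p-1}\big(\kappa(\mu)-\kappa(s)\big)-(\mu-s)\Delta_yz\Big]\le0 .
\]
We have $|\kappa(\mu)-\kappa(s)|\le\kappa(s)|\mu-s|/s$. So, by \eqref{eq:Es}, the bracket is a locally bounded function times $E_s$. Therefore, in the weak sense,
\begin{equation}\label{eq:Esub}
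-\Delta_yE-\partial_s\Big(\frac{(p-1)\lambda^p}{z_s^2}E_s\Big)+cE_s\le0,\qquad c\in L^\infty_{\rm loc}.
\end{equation}
This operator is locally uniformly elliptic.

\paragraph{Step 2. The maximum principle.} Suppose that $E_0=\operatorname{ess\,sup}E>0$. By \eqref{eq:Es}, $E_0$ is finite, and $E\le0$ for $|y|\ge R$ if $R$ is large. Let $s_1=E_0/(2\|u\|_\infty)$, and let $s_2>s_1$ be an upper bound for $\mu$.

For $s\ge s_2$ we have $E_s\le0$. If $s<s_1$ and $E(s,y)>E_0/2$, then $\mu>s_1$ at $(s,y)$. Since $\mu$ is nondecreasing in $s$, it follows that $E_s(\cdot,y)\ge0$ on $(s,s_1)$. As $E$ is locally Lipschitz in $s$, we conclude that $E_0$ is already the essential supremum of $E$ over $[s_1,s_2]\times\{|y|\le R\}$.

The strong maximum principle for weak subsolutions \cite[Theorem 8.19]{GT} states that an $H^1$ subsolution of a uniformly elliptic equation of the form \eqref{eq:Esub}, with bounded coefficients, is constant if its nonnegative essential supremum over a domain equals that over some compactly contained ball. Hence $E\equiv E_0$ in $(s_1/2,2s_2)\times\{|y|<2R\}$. This contradicts the choice of $R$.
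\end{proof}

\subsection{Superposition of fundamental solutions}

Let $p\le2$ and $M=\|f\|_1$. Define
\[
W(s,y)=\int_{\{\omega_n|x|^n<s\}}\Phi_M(x,y)\,dx,\qquad \lambda_0(s,y)=|\nabla_x\Phi_M(x,y)|\quad\text{for }\omega_n|x|^n=s .
\]
Since $r>1$, the function $\Phi_M$ is locally integrable. So is $\nabla_y\Phi_M$, which is part of the flux. Test the equation of $\Phi_M$ with the product of a function of $y$ and a radial approximation of the indicator of $\{\omega_n|x|^n<s\}$. In the limit we get
\[
-\Delta_yW+\kappa\lambda_0^{p-1}=M\delta_0(y)\qquad\text{for every }s>0 .
\]

Let $\nu=F/M$. This is a bounded probability density with compact support. Put $Z=W*\nu$, the convolution being taken in $y$. Then $Z$ and $\nabla_yZ$ are locally bounded. As $\Phi_M$ is smooth for $x\ne0$, the function $z=Z_s$ is smooth and positive, with $z_s<0$ and $\kappa|z_s|=\lambda_0*\nu$. Since $p\le2$, Jensen's inequality gives
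\[
-\Delta_yZ+\kappa\,(\lambda_0*\nu)^{p-1}\ge\big(-\Delta_yW+\kappa\lambda_0^{p-1}\big)*\nu=F .
\]
This step is reminiscent of the superposition principle for the $p$-Laplacian in \cite{CZ}. Lemma~\ref{lem:comp} now yields the potential estimate
\begin{equation}\label{eq:pot}
\int_0^su^*(s',y)\,ds'\le\int W(s,y-y')\,\nu(y')\,dy' .
\end{equation}

Let $O\subset\RR^N$ have finite measure. Let $s(y)$ be the measure of its section at $y$, and put $O^\#=\{\omega_n|x|^n<s(y)\}$. Take $s=s(y)$ in \eqref{eq:pot} and integrate in $y$. This gives
\[
\int_O|u|\le\int\nu(y')\Big(\int_{O^\#-(0,y')}\Phi_M\Big)dy'\le\int_0^{|O|}\Phi_M^* ,
\]
which proves \eqref{eq:conc}.

By Remark~\ref{rem:trunc}, for small $\delta>0$ the function $\Phi_M^{\tau_0}-\delta$ solves \eqref{eq:model} in $\{\Phi_M^{\tau_0}>\delta\}$, with a bounded datum of mass $M$. Letting $\delta\to0$ and $\tau_0\to\infty$ shows that the constant is optimal. \qed

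\section{The degenerate case: proof of Theorem \ref{thm:dirac}(ii)}\label{sec:fail}

Let $p>2$. We use the coordinates \eqref{eq:shells}, in which $L$ is the linearization at $\Phi_M$. The functions $\alpha$ and $V$ are multiples of $t^\vartheta$ and $t^d$, where
\[
\vartheta=\frac{r+1-p}{(p-1)(r-1)},\qquad d=A\vartheta+B=\frac r{r-1}>1 .
\]
The assumption $p>2$ gives $0<\vartheta<1$. Both $D=(1-(1-\vartheta)\xi)/t$ and, by \eqref{eq:Phixi}, $\Phi_M$ are decreasing in $\xi$. In particular $\{\Phi_M>1\}=\{t<t_1(\xi)\}$, with $t_1$ positive and decreasing on $[0,1]$.

Let $\eta=A/\gamma-\xi$, so that $|\eta|<1$ and $\int\eta\,d\pi=0$. By Lemma~\ref{lem:sep},
\[
L(\phi(t)\eta)=\frac\eta D\Big[-\frac{(V\phi')'}V+\frac{\vartheta\gamma}{t^2}\,\phi\Big].
\]
The bracket vanishes for $\phi=t^\ell$ and $\phi=t^{1-d-\ell}$, where $\ell>0$ solves $\ell(\ell+d-1)=\vartheta\gamma$. Since $\vartheta\gamma<A\vartheta+B=d$, we have the key inequality
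\[
\ell<1 .
\]

\paragraph{Step 1. Moving mass away from the origin.} With $\rho_\delta$ as in Section~\ref{sec:reg}, define
\begin{align*}
\phi_0(t)&=-\int_t^\infty\frac1{\gamma V(t')}\Big(\int_{t'}^\infty\rho_\delta\Big)dt',\\
\phi_1(t)&=\frac1{\gamma V(1)(2\ell+d-1)}\int\min\{t,t'\}^\ell\max\{t,t'\}^{1-d-\ell}\rho_\delta(t')\,dt' .
\end{align*}
Away from the origin, $\psi=\phi_0+\phi_1\eta$ satisfies $\gamma VD\,L\psi=\rho_\delta(t)(1+\eta)\ge0$. Thus $\int|L\psi|=1$.

We have $\phi_0=0$ for $t>2\delta$, and $|\phi_0|\le ct^{1-d}$. Hence $\int_{\RR^N}|\phi_0|=O(\delta)$. On the other hand,
\[
\int_{\{\Phi_M>1\}}\phi_1\eta=\gamma\int_S\eta\,\big(1-(1-\vartheta)\xi\big)I(\xi)\,d\pi,\qquad I(\xi)=\int_0^{t_1(\xi)}\phi_1V\,\frac{dt}t .
\]
The function $I$ is nonincreasing, and $I(1)\ge c\delta^\ell$ for small $\delta$, with $c>0$. So $(1-(1-\vartheta)\xi)I(\xi)$ decreases at a rate at least $(1-\vartheta)I(1)$. Subtracting its value at $\xi=A/\gamma$, we get
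\[
\int_{\{\Phi_M>1\}}\phi_1\eta\ge\gamma(1-\vartheta)I(1)\int_S\eta^2d\pi\ge c'\delta^\ell,\qquad c'>0 .
\]
Since $\ell<1$, we can fix $\delta$ so small that $2\theta_0:=\int_{\{\Phi_M>1\}}\psi>0$.

Let $\Xi(M)=\int(\Phi_M-1)_+$, which is a constant times a positive power of $M$. Choose $\ee_0>0$ with $\ee_0\Xi'(M)<\theta_0$. Now cut off $\phi_1$ smoothly, so that it vanishes for $t<t_*$ and $t>2t^*$ and is unchanged on $[2t_*,t^*]$. This changes $\int|L\psi|$ by $O(t_*^{\ell+d-1})+O((t^*)^{-\ell})$. For small $t_*$ and large $t^*$, the new function, still called $\psi$, satisfies
\begin{equation}\label{eq:gain}
\int|L\psi|\le1+\ee_0,\qquad\int_{\{\Phi_M>1\}}\psi\ge\theta_0 .
\end{equation}
It vanishes near infinity. Near the origin it equals $k_0-G$, where $k_0$ is a constant and, by \eqref{eq:shells},
\[
G=\int_t^\infty\frac{dt'}{\gamma V}=\frac{C\tau}{\gamma M}=\partial_M\Phi_M .
\]
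The last equality holds because $\partial_C\Phi_M=\tau$ and $M$ is a multiple of $C^\gamma$.

\paragraph{Step 2. The nonlinear perturbation.} Let $\chi_0(t)$ be a smooth cutoff, equal to one near $t=0$ and supported where $\psi=k_0-G$. Set
\[
u_\ee=\Phi_M+\ee\psi+\chi_0\,(\Phi_{M-\ee}-\Phi_M+\ee G).
\]
This function equals $\Phi_{M-\ee}+\ee k_0$ near the origin and $\Phi_M$ near infinity. It is positive for small $\ee$. By homogeneity, its last term is $O(\ee^2)\Phi_M$. On the remaining compact region, $u_\ee$ is a smooth function of $(X,Y)$, equal to $\Phi_M+\ee\psi+O(\ee^2)$ in $C^2$, and $\partial_Xu_\ee\le-c<0$. For such functions
\[
-\Delta_{p,x}u-\Delta_yu=(n+p'X\partial_X)(-p'u_X)^{p-1}-2mu_Y-4Yu_{YY},
\]
which depends smoothly on $u$ up to the axes. Therefore
\[
-\Delta_{p,x}u_\ee-\Delta_yu_\ee=(M-\ee)\delta_0+\ee L\psi+O(\ee^2),
\]
with a bounded error of fixed compact support. By \eqref{eq:gain}, the total variation $M_\ee$ of the right-hand side is at most $M+\ee\ee_0+O(\ee^2)$. For small $\ee>0$ we conclude that
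\[
\int(u_\ee-1)_+\ge\int_{\{\Phi_M>1\}}(u_\ee-1)\ge\Xi(M)+\ee\theta_0-O(\ee^2)>\Xi(M_\ee).
\]

\paragraph{Step 3. Bounded data.} Near the origin, replace $\Phi_{M-\ee}$ by $\Phi_{M-\ee}^{\tau_0}$, with $\tau_0$ large. Then subtract a small positive constant, and let $\Omega$ be the set where the result is positive. We obtain a solution $u$ of \eqref{eq:model} with $f$ bounded, $\|f\|_1=M_\ee$ and $\int(u-1)_+>\Xi(M_\ee)$. By the weak comparison principle, these properties persist when $f$ is replaced by $|f|$. With $s=|\{u>1\}|$,
\[
\int_0^su^*=s+\int(u-1)_+>s+\Xi(M_\ee)\ge\int_0^s\Phi_{M_\ee}^* .
\]
Thus \eqref{eq:conc} fails. \qed

\section{Extensions and open problems}\label{sec:open}

The following questions are not settled here.
\begin{enumerate}
\item Theorem~\ref{thm:fund} and Proposition~\ref{prop:confocal} need no linear direction. Theorems~\ref{thm:sup} and~\ref{thm:dirac}, like the result of \cite{BDFGM}, use the linearity of the diffusion in $y$. We expect that the confocal solutions maximize $\|u\|_\infty$ whenever all $p_i\ge2$, and that \eqref{eq:conc} holds whenever all $p_i\le2$.

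\item For $p<2$, Proposition~\ref{prop:confocal} suggests a candidate for the optimal supremum bound, but the linearization in Lemma~\ref{lem:lin} has the wrong sign. For $p>2$, we do not know the best constant in \eqref{eq:conc} or the extremal measures.

\item The bound \eqref{eq:sup} is optimal when the domain is unrestricted. It remains to find the optimal bound when $|\Omega|$ is prescribed as well.

\item The evolution equation $u_t=\Delta_{\vec p}\,u$ has self-similar source solutions in the fast diffusion range studied in \cite{FVV}. It is natural to ask whether they give the best constants in the smoothing effects.
\end{enumerate}

\end{document}
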